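\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact rotating black holes and solitons with de Sitter center\\
from one nonlinear electromagnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Nonlinear Electrodynamics (NED) of a single field, minimally coupled to gravity, has exact rotating solutions with a regular center. For every mass $m>0$, every charge $q\neq0$ and every sufficiently small $a=J/m$ we construct a smooth single-valued structure function, Maxwellian in the weak field, and a solution of all its field equations. The solution is Kerr-Newman outside a shell. Inside the shell its metric is static and spherical, with de Sitter center. The metric is smooth on $\mathbb R^4$, and the Dominant Energy Condition holds everywhere. For $|q|<m$ the shell can be placed beneath the event horizon. The spin is carried to the center by a magnetic field which does not gravitate in the core, and we show that a pointlike center with bounded field strength cannot rotate. The structure function is obtained together with the solution and depends on $a$.
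\end{abstract}

\maketitle

\noindent{\bf Introduction -} Sixty years ago Newman and his collaborators found the field of a rotating charge in General Relativity \cite{kn}. It has the gyromagnetic ratio of the Dirac electron, and it contains a ring on which curvature diverges. Born and Infeld had proposed to remove the infinities of a charge by making electrodynamics nonlinear \cite{born}, and one may ask whether the ring can be removed in this way.

Without rotation the singularity can be removed \cite{abg,kirill,dym}. Dymnikova \cite{dym} showed that spherical electrically charged structures satisfying the Weak Energy Condition exist, and that their center is de Sitter rather than Maxwellian. The present state of the spherical problem is described in \cite{bjs}.

Rotating regular metrics are usually generated from spherical ones by the Newman-Janis or G\"urses-G\"ursey algorithm \cite{gg,behm,bm,ns}, and they typically violate the Weak Energy Condition \cite{behm,bm,ns}. For the structures of \cite{dym} the electromagnetic equations on such a metric have been solved only asymptotically \cite{dg}. For a nonlinear Lagrangian of one invariant the algorithm fails already at first order in the spin \cite{kts}. Exact rotating NED solutions do exist \cite{garcia,eloy,gblm}, but they keep the ring singularity. To our knowledge no exact rotating solution with a regular center has been found for a single NED field.

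In this paper we prove that such solutions exist. A spherical electric structure with de Sitter center can be kept as the core and joined, through a shell, to an exact Kerr-Newman exterior of small spin. The field equations hold exactly, with no surface layers and no other matter.

As in the spherical case, the theory is reconstructed from the solution. With rotation this is no longer an algebraic step. One free function in the shell must cancel infinitely many multipoles of both the gravitational and the electromagnetic field. We treat this as a control problem in the radial coordinate. The idea of gluing to an exact exterior goes back to \cite{cs}, and that of controlling on a sequence of shrinking intervals to \cite{lr}.

\vskip0.1in

\noindent{\bf Source term and Energy Conditions -} We use geometrical units and signature $(-+++)$, and absorb $8\pi$ in the stress-energy tensor. A non-null field has a principal orthonormal coframe $\vartheta^0,\dots,\vartheta^3$ in which
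$$
F=E\Sigma_1+B\Sigma_2;\qquad \Sigma_1=\vartheta^1\wedge\vartheta^0,\quad \Sigma_2=\vartheta^2\wedge\vartheta^3 .
\eqno(1)
$$
In our solutions $E>0$, so that $E$ and $B$ are smooth functions of the two invariants. A theory is specified by a smooth structure function $\rho(D,B)$, even in $B$, through the action
$$
\frac{1}{16\pi}\int d^4x\sqrt{-g}\,\bigl({\cal R}+4ED-2\rho(D,B)\bigr),
\eqno(2)
$$
where $D$ is an auxiliary scalar. Maxwell theory is $\rho=D^2+B^2$. Elimination of $D$ gives a Lagrangian of the two invariants, which branches where $\rho_{DD}$ changes sign. The function $\rho$ itself is single-valued. At $B=0$ it is the P-frame function \cite{sgp} used in \cite{dym}, with ${\cal H}=-2\rho$ and $P=-2D^2$.

The field equations are
$$
dF=0,\qquad dG=0,\qquad G=D\Sigma_2-H\Sigma_1,
\eqno(3)
$$
$$
{\cal R}_{\mu\nu}-\tfrac12{\cal R}g_{\mu\nu}=T_{\mu\nu}
=p_\perp g_{\mu\nu}+(\rho+p_\perp)(\vartheta^0_\mu\vartheta^0_\nu-\vartheta^1_\mu\vartheta^1_\nu),
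\qquad \rho+p_\perp=2(ED+BH),
\eqno(4)
$$
$$
E=\tfrac12\rho_D,\qquad H=\tfrac12\rho_B .
\eqno(5)
$$
Equations (3) alone give $\nabla^\mu T_{\mu\nu}=-\partial_\nu\rho+2(E\partial_\nu D+H\partial_\nu B)$. We first replace (5) by
$$
d\rho=2(E\,dD+H\,dB),
\eqno(6)
$$
and regard $\rho,E,H$ as functions on space-time. The system (3), (4), (6) is underdetermined. If $(D,B)$ are global coordinates on the orbit space of a stationary axisymmetric solution, then $\rho$ is a function of them and (6) gives back (5). This way of recovering a theory is used in \cite{garcia,eloy,gblm}.

The Weak Energy Condition (WEC) means $\rho\ge0$ and $\rho+p_\perp\ge0$. The Dominant Energy Condition (DEC) requires in addition
$$
\Lambda\equiv\tfrac12(\rho-p_\perp)=\rho-ED-BH\ge0 .
\eqno(7)
$$

\vskip0.1in

\noindent{\bf Basic equations -} Take $q>0$, and write $x=\cos\theta$ and a prime for $\partial_r$. A static electric solution has $D=q/r^2$, $E=\mu(r)D$, $B=H=0$, and
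$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad
f=1-\frac1r\int_0^r\rho\,r^2dr,
\eqno(8)
$$
$$
\rho=4q^2\int_r^\infty\frac{\mu}{r^5}\,dr,\qquad
m=\frac{2q^2}{3}\int_0^\infty\frac{\mu}{r^2}\,dr,\qquad \Lambda'=-\mu'D^2 .
\eqno(9)
$$
We call $\mu$ a {\it profile} if it is smooth and positive for $r>0$, equals $1$ for $r\ge r_2$, and $\mu/r^6$ is a smooth function of $r^2$ at $r=0$. Then (8) satisfies WEC, has a smooth de Sitter center, and is Reissner-Nordstr\"om for $r\ge r_2$. We call a profile {\it monotonic} if $\mu'\ge0$ and $\mu<1$ for $r<r_2$. Then $\Lambda>0$ for $r<r_2$.

Fix a profile and a shell $r_1\le r\le r_2$ on which $f\ne0$. Either sign of $f$ is allowed. We shall modify $\mu$ inside the shell, always by an amount which is small in the mean. Below a modification, $\rho$ and $f$ feel it only through $\int\mu r^{-5}dr$ and $\int\mu r^{-2}dr$. We always restore these two moments by adding two small bumps, so that the core and the exterior are unaffected.

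\vskip0.1in

\noindent{\bf Angular momentum of a regular center -} Let $\eta=\partial_\varphi$ be an axial Killing vector which preserves the fields. Write $i_\eta F=-dA$, with $A=0$ on the axis. From (1), (3) and (4), the 3-form dual to $T^\mu{}_\nu\eta^\nu$ is $2\,d(AG)$ plus a multiple of the form dual to $\eta$. The latter has no flux through a hypersurface tangent to $\eta$. Hence the Komar integral $J_K$ combines with the field into a quantity which is the same on all axisymmetric spheres around the center,
$$
J=J_K+\frac1{4\pi}\oint A\,G .
\eqno(10)
$$
For the Kerr-Newman field $J=ma$. Surface formulae of this type are known for Yang-Mills solitons \cite{radu}.

Now shrink the sphere to a point at which the metric is $C^2$. Then $J_K\to0$, and $2\pi A$ is the flux of $F$ through a polar cap. It follows that {\it a regular pointlike center at which $G=O(r^{-2})$ and $F=o(r^{-2})$ has $J=0$.} In particular the centers of \cite{dym}, where $F\to0$, cannot carry spin.

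A rotating center therefore needs a magnetic induction as strong as the electric one. There is an exact solution of this kind. Keep $E$, $D$, $\rho$ and the metric (8), and put
$$
A=a\psi_0(1-x^2),\qquad B=\frac{2a\psi_0x}{r^2},\qquad H=0,\qquad \psi_0=\frac{3m}{2q}.
\eqno(11)
$$
Both forms in (3) are closed, and $B$ drops out of (4) and (6). The added field is thus a stealth field in a sense close to that of \cite{smolic}. It has no net flux, and (10) gives $J=\frac23qa\psi_0=ma$. We call (11) {\it the core}.

\vskip0.1in

\noindent{\bf Radial evolution -} In the shell we look for an equatorially symmetric solution
$$
ds^2=-fe^{2h}dt^2+\frac{e^{2n}}{f}dr^2+r^2e^{2k}
\Bigl[e^{2u}\frac{(dx+(1-x^2)s\,dr)^2}{1-x^2}+e^{-2u}(1-x^2)(d\varphi-\omega\,dt)^2\Bigr],
\eqno(12)
$$
$$
F=dA\wedge d\varphi+(F_{xt}dx+F_{rt}dr)\wedge dt,\qquad
G=-q\,dX\wedge d\varphi+(q\Omega\,dx+G_{rt}dr)\wedge dt .
\eqno(13)
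$$
All functions depend on $r$ and $x$. We require $u$, $A$ and $X-x$ to be $1-x^2$ times regular functions, and use these regular factors as unknowns. The axis is then regular. The equations have no poles at $x=\pm1$, because covariant derivatives of axisymmetric tensors on the sphere act on such factors as differential operators with polynomial coefficients.

The principal coframe differs from the coframe of (12) by an angle $\tau$ in the $(r,x)$ plane and an angle $v$ in the $(t,\varphi)$ plane. One of them is a boost parameter, depending on the sign of $f$. Put $E/D=\mu(r)+\delta\mu$. We prescribe freely the {\it controls} $c=(n,s,\delta\mu)$. The {\it state} on a surface $r=$ const consists of its metric, its extrinsic curvature, and $A,X,F_{xt},\Omega,H,\rho$.

Near the static solution the components $G_{x\varphi},F_{x\varphi},F_{xt},G_{xt}$ determine $D,B,\tau,v$ analytically, since $ED\neq0$. They therefore determine the remaining components of $F$ and $G$. The $r$-derivative of the state is given by (13), by (3), by the tangential components of (4) in Ricci form, by the radial component of (6), and by the integrability condition of (6),
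$$
B_xH'=B'H_x+D\bigl[D'\,\delta\mu_x-D_x(\mu+\delta\mu)'\bigr].
\eqno(14)
$$
Three constraints remain: the two Einstein constraints and the $x$-component of (6). The last is preserved by (14). Then $T_{\mu\nu}$ is conserved, and by the Bianchi identity the first two obey a linear homogeneous first order system. By the uniqueness statement below, they vanish if they vanish initially.

The reflection $\varphi\to-\varphi$ changes the sign of the {\it axial} quantities $\omega,A,\Omega,B,H,v$ and fixes the other, {\it polar}, ones. From now on we measure axial quantities in units of $a$, and controls and polar deviations from (8) in units of $a^2$. The equations are then analytic in $a^2$. They can be solved for $H'$ as long as $B_x\ne0$, because the coefficient of $H'$ in (14) is $B_x+O(a^2)$. Their value at $a=0$ will be called the {\it limit system}.

For a power series $Y=\sum Y_ix^i$ put $\|Y\|_R=\sum|Y_i|R^i$. These norms are submultiplicative, and $\|Y_x\|_{R-\sigma}\le\|Y\|_R/\sigma$. Adding $x$-derivatives to the unknowns makes the system quasilinear and of first order. We use the Cauchy-Kovalevskaya theorem in the following form \cite{nishida}. Let the right side be continuous in $r$, and Lipschitz with constant $C/\sigma$ from a ball in $\|\cdot\|_R$ into $\|\cdot\|_{R-\sigma}$, for all radii in a fixed range. Then small data and a small inhomogeneous term give a unique solution on an interval of length proportional to $\sigma$, bounded in $\|\cdot\|_{R-\sigma}$ in proportion to their size. For a linear system, Duhamel's formula gives the same bound with the integral of the norm of the source.

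We say that an estimate holds {\it with finite loss} if it passes from $\|\cdot\|_R$ to $\|\cdot\|_{R-\sigma}$ at the cost of a factor $C\sigma^{-\gamma}$, with fixed $C$ and $\gamma$.

\vskip0.1in

\noindent{\bf Equations of slow rotation -} In the limit system put $A=(1-x^2)\psi$, so that $B=-A_x/r^2$. The $t\varphi$ Einstein equation, the expression for $F_{r\varphi}$, and $dG=0$ give
$$
(r^4\omega')'+\frac{r^2}{f}\bigl[(1-x^2)\omega_{xx}-4x\omega_x\bigr]=4q\psi',\qquad
\psi'=-\frac{\mu q}{f}(\Omega-\omega),\qquad q\Omega'=-H_x .
\eqno(15)
$$
For $\lambda=\delta\rho-2E\,\delta D$, equation (6) becomes
$$
\lambda_x=2HB_x,\qquad \lambda'=2\bigl(DD'\delta\mu-D\mu'\delta D+HB'\bigr).
\eqno(16)
$$
Since $D'\ne0$, we may prescribe $\lambda$ instead of $\delta\mu$.

For a polar multipole with $L=l(l+1)\ge6$ use the Regge-Wheeler gauge $u=s=0$. Let $h,n,k,\lambda$ now denote coefficients of $P_l(x)$, and write $X=x-\zeta(1-x^2)\partial_xP_l$. Then
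$$
\delta D/D=(L\zeta-2k)P_l-v^2/2,\qquad v^2=r^2(1-x^2)(\Omega-\omega)^2/f .
$$
Put $z=fh$ and $W=2\mu q^2/r^2$. The trace-free angular Einstein equation, the difference of the radial and time equations, and the $rx$ and $rr$ equations read
$$
h+n=N,\qquad (r^2k')'+\frac{Lz}{f^2}=rN'+\frac{LN}{2f}+\frac{S}{3f},
\eqno(17a)
$$
$$
k'+\frac{z'}{f}-W\zeta'=\Bigl(\frac{f'}{2f}+\frac1r\Bigr)N+\frac{Wr^2\Omega'(\Omega-\omega)}{3f},
\eqno(17b)
$$
$$
2(rz)'+(r^2f)'k'-\frac{Lz}{f}-(L-2)k+W(L\zeta-2k)+r^2\lambda
=2(rf)'N+\frac{r^4\omega'^2}{6}-\frac S3 .
\eqno(17c)
$$
These are Hartle's equations \cite{hartle} for the source (4). The right sides are written for $l=2$ and for $\omega,\psi,\Omega$ depending only on $r$, in which case
$$
S=\frac{Wr^2(\Omega-\omega)^2}{f},\qquad N=\frac{r^4\omega'^2}{6}+\frac S3,\qquad
\lambda=-\frac{4q\psi\Omega'}{3r^2}.
\eqno(18)
$$
In the linearization at the core the right sides of (17) vanish for every $l$. For $l=0$, in the gauge $k=0$,
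$$
(h+n)'=\dots,\qquad 2(rfn)'=r^2\lambda+\dots,
\eqno(19)
$$
where the dots are quadratic in $\omega'$ and $\Omega-\omega$. The equations not listed are the angular trace of (4) and the $rxt$ component of $dF=0$. They follow, in this order, from the radial and the angular components of the Bianchi identity.

We also need the linearization at the core for $a\ne0$. Restore the factors of $a$ for a moment and put
$$
A=a\psi_0(1-X^2)+a(1-x^2)\Psi,\qquad \Theta=2a\psi_0X/q,\qquad \tilde F=F-\Theta G .
$$
The form $\tilde F$ has the same principal coframe as $F$, with strengths $\tilde E=E+\Theta H$ and $\tilde B=B-\Theta D$. On the core it is purely electric. The tensor (4) keeps its form, because $\tilde ED+\tilde BH=ED+BH$. Thus $\Theta$ enters the linearized equations only through $\tilde E$, through a term $2HD\,d\Theta$ in (6), and through the $rxt$ component of $d\tilde F=-d\Theta\wedge G$. Each of these is $a$ times an axial perturbation and occurs in a polar equation. In the scaled variables, with $\Psi$ in place of $\psi-\psi_0$, {\it the linearization at the core does not depend on $a$.}

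\vskip0.1in

\noindent{\bf Control of multipoles -} Let $U$ be the deviation of the state from the core. The linearized constraints give $\delta\rho$, $F_{xt}$ and $H$ by differentiation of the other variables; for $H$ this is (16), with $B_x=2\psi_0/r^2$. Denote those other variables by $V$. Then $U=\Xi V$, and
$$
V'={\cal A}V+{\cal B}c,
\eqno(20)
$$
where $\Xi,{\cal A},{\cal B}$ are differential operators in $x$ with polynomial coefficients. By (19) and (15) there are two conserved functionals,
$$
I_1=\int_{-1}^1\bigl(h+n-(rk)'\bigr)dx,\qquad
I_2=\int_{-1}^1(1-x^2)(r^4\omega'-4q\Psi)\,dx .
\eqno(21)
$$
The first depends only on the state, since $k'-n/r$ is an extrinsic curvature, and it can be cancelled by rescaling $t$. The second is the linearization of $-8J/a$. We show that for a suitable profile these are the only obstructions to steering $V$ to zero.

For even $l$, say that a perturbation has level $l$ if its polar part contains only harmonics of degree at most $l$, and $\omega,\Psi,\Omega$ are polynomials of degree at most $l-2$. The system (20) preserves levels. Consider level $l$ modulo level $l-2$.

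For $l\ge2$, at any radius a gauge transformation cancels $u$ and the trace-free extrinsic curvature of the sphere, after which the evolution can be continued in the Regge-Wheeler gauge. A gauge mode can be removed by cutting off its generator, which only changes the controls. So it suffices to work in this gauge, with $\lambda$ as the control. Expand the axial variables in $\partial_x^2P_l$, and put $\kappa=r^2k'-rN$ and $j=r^4\omega'-4q\Psi$. Equations (15)--(17) give
$$
k'=\frac{\kappa}{r^2},\qquad \kappa'=-\frac{Lz}{f^2},\qquad
z'=-\frac{LW}{2r}\zeta-\frac r2\lambda+\dots,\qquad
\zeta'=\frac1W\Bigl(\frac{\kappa}{r^2}+\frac{z'}f\Bigr),
\eqno(22a)
$$
$$
\Omega'=-\frac{r^2\lambda}{4q\psi_0},\qquad \Psi'=-\frac{\mu q}{f}(\Omega-\omega),\qquad
\omega'=\frac{j+4q\Psi}{r^4},\qquad j'=(l-2)(l+1)\frac{r^2\omega}{f},
\eqno(22b)
$$
where the dots are linear in $k,\kappa,z$. No derivative of $\mu$ appears, so (22) makes sense for continuous $\mu$.

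The system (22) is controllable on an interval unless some nonzero functional $c_kk+c_\kappa\kappa+\dots+c_jj$ is constant for all $\lambda$. The coefficients of such a functional solve the adjoint equations and are $C^1$. The terms with $\lambda$ in its derivative give
$$
c_z+\frac{c_\zeta}{fW}=-\frac{r\,c_\Omega}{2q\psi_0}.
\eqno(23)
$$
Thus $c_\zeta$ and $c_\zeta/W$ are both $C^1$. If $\mu$ is continuous but is $C^1$ on no subinterval, this forces $c_\zeta\equiv0$. The terms with $\zeta$, $z$, $\kappa$ then give in turn $c_z=c_\kappa=c_k=0$, and (23) gives $c_\Omega=0$. The terms with $\Omega$, $\Psi$, $\omega$ give in turn $c_\Psi=c_\omega=0$ and $(l-2)c_j=0$. For such a rough profile (22) is therefore controllable for every $l$, except for the conservation of $j$ at $l=2$, where we set $j=0$.

An analytic profile can do the same. Fix $r_*\in(r_1,r_2)$, a small interval around it, and the values $f(r_*)$, $f'(r_*)$. Then $f$ is an affine function of $\mu$. Work in the Banach space of real bounded analytic functions on a complex disc containing the interval, within the convex open set where $\mu>0$ and $f$ keeps its sign. For each $l$ the determinant of the controllability Gramian of (22) is analytic in $\mu$. It is also continuous in the uniform norm on the interval, so it is nonzero for a polynomial close to a rough profile. Hence it is nonzero on an open dense set. By Baire's theorem there is an analytic $\mu$, uniformly close to the given one, which works for all $l$. We insert it near $r_*$ and restore the moments on both sides.

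For $l=0$ the gauge mode is removed in the same way. By (19) a choice of $n(r)$ brings $n$ and $\lambda$ to zero, and only $I_1$ survives.

Now define
$$
K_0={\cal B},\qquad K_{\alpha+1}={\cal A}K_\alpha-K_\alpha',\qquad
K=(K_0,\dots,K_\nu)\big|_{r=r_*}.
\eqno(24)
$$
For a finite-dimensional system with analytic coefficients, the states reachable at $r_*$ are spanned by the ranges of all $K_\alpha(r_*)$ \cite{sm}. So on each quotient of levels $K$ is onto for large $\nu$, up to one dimension at $l=0$ and one at $l=2$. One value of $\nu$ serves for all $l$. Indeed, on leading coefficients the entries of $K$ are polynomials in $l$, and a minor which is nonzero at $l=4$ vanishes for only finitely many $l$. By induction on the level, the image of $K$ on polynomials is exactly the subspace $I_1=I_2=0$.

We must pass from polynomials to convergent series. No nonzero row of differential operators annihilates $K$ from the left, for it would annihilate a space of polynomials of finite codimension. Differential operators with polynomial coefficients form an Ore domain \cite{mr}. Hence $K$ has a right inverse over their field of fractions, and clearing denominators gives $K\tilde K=Q$. Here $\tilde K$ is a matrix of such operators, and $Q$ is a nonzero scalar operator times the identity.

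Choose $R_*\ge3$ larger than the moduli of all zeros of the leading coefficient of $Q$, and let $R_*\le R\le R_*+1$. Given $V$, divide it by that coefficient and expand in a Laurent series on $|x|=R$. Keep the powers $x^i$ with $i\ge M$, and integrate from $x=0$ as many times as the order of $Q$. The result $Y$ has $\|Y\|_R\le C\|V\|_R$. Each integration gains a factor $R/M$. Therefore $V-QY$ is a polynomial of bounded degree plus a remainder of norm at most $C\|V\|_R/M$, with $C$ independent of $M$. Take $M>2C$ and iterate. This gives $V=K\tilde KY$ plus a polynomial of bounded degree, a simple case of the index theorem of \cite{malgrange}. Project on the equatorially symmetric part, and treat the polynomial by linear algebra.

We have shown that {\it every $V$ can be written as
$$
V=\sum_{\alpha\le\nu}K_\alpha(r_*)c_\alpha+V_\perp,
\eqno(25)
$$
where the $c_\alpha$ are bounded by $V$ with finite loss, and $V_\perp$ lies in a fixed two-dimensional space and is bounded by $|I_1|+|I_2|$ evaluated on $V$ at $r_*$.}

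\vskip0.1in

\noindent{\bf Exact junction with the core -} Take radii $b_0>b_1>\dots\to r_*$, with $\epsilon_i=b_i-b_{i+1}$ and $b_i-r_*\le2\epsilon_i$. Put $R_i=R_*+2^{-i}$ and $\sigma_i=2^{-i-1}$. Suppose that at $b_i$ the state satisfies the exact constraints, has $J=ma$, and deviates from the core by $\delta_i=\|U(b_i)\|_{R_i}$. All estimates in the layer $[b_{i+1},b_i]$ are understood with finite loss $\sigma_i$, uniformly in $i$ and in small $a$.

Rescale $t$ so that $I_1=0$ at $b_i$. Since $J$ is exactly conserved, $I_2=O(\delta_i^2)$. Decomposing $V(b_i)$ by (25) we therefore get $V_\perp=O(\epsilon_i\delta_i+\delta_i^2)$. Let $\beta(r)$ be a standard bump inside the layer, of unit integral and width comparable to $\epsilon_i$. Let $\chi=\int_{b_{i+1}}^r\beta\,dr$, and define
$$
c=\sum_\alpha\beta^{(\alpha)}c_\alpha,\qquad
\tilde V=\chi V(b_i)+\sum_\alpha\sum_{0\le\alpha'<\alpha}\beta^{(\alpha-1-\alpha')}K_{\alpha'}(r)c_\alpha .
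\eqno(26)
$$
Then $\tilde V(b_i)=V(b_i)$ and $\tilde V(b_{i+1})=0$. By (24) the double sum telescopes in the equation, and
$$
\tilde V'-{\cal A}\tilde V-{\cal B}c
=\beta\Bigl[V(b_i)-\sum_\alpha K_\alpha(r)c_\alpha\Bigr]-\chi{\cal A}V(b_i).
\eqno(27)
$$
The norm of the right side has integral $O(\epsilon_i\delta_i+\delta_i^2)$. By Duhamel's formula, the linear solution with data $\Xi V(b_i)$ and control $c$ has this size at $b_{i+1}$.

The true data differ from $\Xi V(b_i)$ by $O(\delta_i^2)$, because they satisfy the exact constraints. Within the layer the control, its first $r$-derivative and the solution are bounded by $\delta_i$ times a fixed power of $1/\epsilon_i$. Hence the nonlinear evolution with control $c$ obeys
$$
\delta_{i+1}\le C\sigma_i^{-\gamma}\bigl(\epsilon_i\delta_i+\epsilon_i^{-\gamma}\delta_i^2\bigr),
\eqno(28)
$$
for some fixed $C$ and $\gamma\ge1$. The solution exists on the layer provided $\epsilon_i/\sigma_i$ and $(\sigma_i\epsilon_i)^{-\gamma}\delta_i$ are small.

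Choose $\epsilon_i=\epsilon_02^{-(\gamma+1)i}$, with $\epsilon_0$ so small that $C\sigma_i^{-\gamma}\epsilon_i\le2^{-i-1}$. Then take $\delta_0$ small. Induction gives
$$
\delta_{i+1}\le2^{-i}\delta_i,\qquad \delta_i\le2^{-i(i-1)/2}\delta_0,
\eqno(29)
$$
because this decay absorbs all powers of $\sigma_i$ and $\epsilon_i$. The controls vanish near each $b_i$, so the layers join smoothly, and the rescalings of $t$ converge. Differentiating the equations shows that each derivative of $U$ in layer $i$ is bounded by $\delta_i$ times a fixed power of $1/\epsilon_i$. Thus $U$ vanishes to infinite order at $r_*$.

This proves that {\it there are $b_0>r_*$ and $\delta_*>0$, independent of small $a$, such that any data at $b_0$ which satisfy the constraints, have $J=ma$, and lie within $\delta_*$ of the core, continue to a smooth solution equal to the core for $r\le r_*$.} The continuation is analytic in $|x|<R_*$, and its $C^1$ deviation from the core on $|x|\le2$ tends to zero with $\delta_0$.

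\vskip0.1in

\noindent{\bf Passage from the Kerr-Newman exterior -} In scaled variables the Kerr-Newman data are not close to the core. We first connect them within the limit system. Only axial dipoles and polar $l=0,2$ occur, so this is a system of ordinary differential equations. At $r_2$ it has $\psi=q/r$. We move inward in four steps.

i) On a short interval below $r_2$ take $\delta\mu=s=0$ and the Kerr-Newman expression for $n$.

ii) Continue $\psi(r)$ as any smooth positive function which becomes equal to $\psi_0$. Equations (15) are solved by
$$
r^4\omega'=4q\psi-6m,\qquad \Omega=\omega-\frac{f\psi'}{\mu q},\qquad H=-q\Omega'x .
\eqno(30)
$$
Equations (16)--(19) determine the polar quadrupole and its control; the monopole controls are continued arbitrarily. During this step we cut off the gauge modes. Where $\psi=\psi_0$ we have $H=0$ and $\Omega=\omega=$ const, and a rigid rotation of coordinates removes the constant. The axial variables are now those of the core.

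iii) The quadrupole $(k,\kappa,z,\zeta)$ is removed by thin layers of small $\mu$. On an interval of length $\epsilon$ replace $1/W$ by $1/W+|d|\beta$, where $d$ is a constant and $\beta\ge0$ is a bump of unit integral. By (17c), $z'$ is affine in $\lambda$ with coefficient $-r/2$. We can therefore choose $\lambda$, as a smooth function of $r$ and of the state, so that
$$
k'+\frac{z'}{f}-\Bigl(\frac{f'}{2f}+\frac1r\Bigr)N={\rm sign}\,d
\eqno(31)
$$
on the support of $\beta$, and $\lambda=0$ outside an interval of length $2\epsilon$. Equation (18) then gives $\Omega'$.

As $\epsilon\to0$, the function $\lambda$ and the derivatives of $k,\kappa,z,\omega,\psi,\Omega$ stay bounded, while (17b) gives $\zeta'=d\beta+O(1)$. Thus across the interval $\zeta$ changes by $d+O(\epsilon)$, and every other variable by $O(\epsilon)$.

The argument after (23) shows that a nonzero conserved functional of (22a), with $\lambda=0$, cannot have $c_\zeta\equiv0$ on an interval. Hence jumps of $\zeta$ at four suitable radii, propagated to $b_0$, span all quadrupole states. We choose them to cancel the incoming state. The quadrupole and the axial deviations which remain are $O(\epsilon)$.

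iv) Restore the two moments of the profile, which costs $O(\epsilon)$. Use (19) to bring the monopole parts of $n$ and $\lambda$ to zero, and rescale $t$. The controls are now $O(\epsilon)$, and we switch them off smoothly before $b_0$.

The deviation at $b_0$ is $O(\epsilon)$. Fix $\epsilon$ so that it is well below $\delta_*$. Everything chosen so far is independent of $a$.

For $a\neq0$ we use the same controls, except that near $r_2$ we take the exact Kerr-Newman $n$ and interpolate to its limit within step i). We start from the exact Kerr-Newman data just outside $r_2$. By uniqueness the solution is Kerr-Newman down to $r_2$.

We must check that the disc of analyticity is not exhausted before $b_0$. Put $x=Ry$ and $\tilde\varphi=R\varphi$. The metric of the unit sphere becomes
$$
\frac{dy^2}{R^{-2}-y^2}+(R^{-2}-y^2)\,d\tilde\varphi^2 .
$$
So the equations keep their form, with $R^{-2}-y^2$ in place of $1-x^2$ and $aR$ in place of $a$. The limit solution and its controls contain only $l\le2$. They and the coefficients are therefore bounded on $|y|\le1$ uniformly in $R\ge1$, and $B_y=2\psi/r^2$ is bounded away from zero.

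Apply the Cauchy-Kovalevskaya theorem to the difference from the limit solution, shrinking the disc from $|y|\le1$ to $|y|\le1/2$. For small $aR$ this gives a step in $r$ whose length does not depend on $R$. A fixed number $M$ of steps covers the interval. Start with $R=2^M(R_*+1)$; the Kerr-Newman data are analytic on this disc when $a$ is small.

Thus {\it for small $a$ the exact solution exists on $[b_0,r_2]$ and differs from the limit solution by $O(a^2)$ in scaled variables, together with its derivatives.} It has $J=ma$ and satisfies the constraints, so the preceding section continues it to the core.

\vskip0.1in

\noindent{\bf New exact rotating NED solutions -} We now have a smooth solution of (3), (4), (6) for all $r>0$, defined for real $|x|\le2$. Return to unscaled fields. Let $\psi(r)$ be the positive function of the limit solution, continued by $q/r$ outside the shell and joined smoothly to $\psi_0$ near $b_0$. Put
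$$
\tilde r=\sqrt{q/D},\qquad \tilde x=\frac{B\,\tilde r^2}{2a\psi(\tilde r)} .
\eqno(32)
$$
In the core $(\tilde r,\tilde x)=(r,x)$. In the exterior $D+iB=q/(r-iax)^2$. By this and the estimates above, (32) is uniformly $C^1$-close to the identity on the convex strip $r>0$, $|x|\le2$, if $\epsilon$ and then $a$ are small. It is therefore a diffeomorphism onto its image. The image contains $|\tilde x|\le3/2$, and the physical points lie in $|\tilde x|<5/4$.

So $\rho$ is a single-valued smooth function of $(D,B)$ on this region, even in $B$. It equals $D^2+B^2$ for small $D$, and it is independent of $B$ for large $D$. A cutoff in $\tilde x$ extends it to the half-plane $D\ge0$ with the same properties. Now (6) gives (5), and we have a solution of the theory (2).

Horizons occur only in $r<r_1$ or $r>r_2$, where the metric is explicit. A change $t\to t+T(r)$, $\varphi\to\varphi+\Phi(r)$, which gives ingoing coordinates at each horizon and is trivial near the center, makes the metric smooth on $\mathbb R^4$.

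In the shell $\rho$ and $\rho+p_\perp$ differ by $O(a^2)$ from positive static values, so WEC holds. For a monotonic profile the same argument gives $\Lambda>0$ away from $r_2$, since our modifications either lower $\mu$ or are uniformly small. Near $r_2$ we have $\delta\mu=0$. Use $(r,B)$ as coordinates there. Equations (14) and (7) give
$$
\partial_r(H-B)\big|_B=-\mu'DD_B,\qquad
\partial_r\Lambda\big|_B=-\mu'D\,(D-BD_B).
\eqno(33)
$$
Here $BD_B=O(a^2)$, and $\Lambda=0$ at $r_2$. On a short interval the curves $B=$ const through physical points reach $r_2$ within $|x|\le2$. Hence $\Lambda\ge0$ there as well.

Collecting these facts we arrive at the main result.

{\it Let a profile with charge $q$ and mass $m$ be given, and let $f\neq0$ on $[r_1,r_2]$. There is $a_0>0$ such that for each $0<|a|<a_0$ there exist a smooth structure function $\rho(D,B)$, equal to $D^2+B^2$ for small $D$, and an exact stationary axisymmetric solution of the theory (2) with these properties:

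i) For $r\ge r_2$ it is the Kerr-Newman solution with parameters $m,q,a$.

ii) For $r\le r_1$ it has the given metric (8) with de Sitter center, and the field (11).

iii) Its metric and stress-energy tensor are smooth on $\mathbb R^4$, and the electromagnetic field is smooth off the central line.

iv) It satisfies WEC everywhere, and DEC everywhere if the profile is monotonic.}

\vskip0.1in

By (9), monotonic profiles realize every mass $m>2q^2/3r_2$. So {\it for every $m>0$ and $q\ne0$, the slowly rotating Kerr-Newman field is the exterior of a regular NED structure satisfying DEC.} For $|q|<m$ we can take $2q^2/3m<r_2<m$ with $f(r_2)\neq0$. The whole exterior and the event horizon are then exactly Kerr-Newman. At a fixed profile $1-f$ is proportional to $q^2$, so small $q$ gives spinning solitons without horizons. Their gyromagnetic ratio is the Kerr-Newman value $2$.

The solution of \cite{dym} has $\mu=r^6/(r^2+r_0^2)^3$. It can be kept inside any given radius: take $r_2$ large, and continue $\mu$ monotonically to $1$ with the same value of $\int\mu r^{-5}dr$. The duality $(F,G)\to(G,-F)$ gives a magnetically charged version of each solution.

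\vskip0.1in

\noindent{\bf Conclusion -} Rotation is compatible with a regular de Sitter center in NED coupled to gravity. One electromagnetic field, with a single-valued structure function and non-negative energy density, can supply the mass, the charge and the spin of a Kerr-Newman exterior, and the ring singularity is absent. At the center the intensities $E$ and $H$ vanish. The inductions $D$ and $B$ grow as $r^{-2}$; the first is forced by the charge and the second, through (10), by the spin.

The result has definite limits. The spin is small, and we have not estimated $a_0$. The solution in the shell is not given in closed form. Already in the spherical case the theory must be tuned to the mass and charge \cite{bjs}; here it is tuned to $a$ as well, and the thin layers add cusps to the Lagrangian. We make no claim of stability or of causal propagation of perturbations, and the known obstructions for regular NED cores \cite{dft,rt} are not removed. Whether large spins can be reached, and whether one fixed theory can contain a continuous rotating family, we leave open.

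\end{document}
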